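# Optimal Embeddings Between Hypercubes and Permutation Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the hypercube and the star network can simulate each other when the host is as small as counting allows, and we determine the order of the optimal dilation in both directions. The hypercube of dimension $\lfloor\log_2 n!\rfloor$ embeds with bounded dilation in the star, pancake, and transposition networks on $n$ symbols. Conversely, the star and transposition networks embed in the hypercube of dimension $\lceil\log_2 n!\rceil$ with dilation $O(\log n)$. This matches a lower bound from 1992 and replaces an upper bound of order $n\log n$. Equivalently, a permutation can be stored in the minimum number of bits so that every exchange of two entries flips $O(\log n)$ bits.

## I. Introduction

The star and pancake networks were introduced in the late 1980s as alternatives to the hypercube [1]. Their vertices are the $n!$ permutations of $n$ symbols, and their degree and diameter are smaller than those of a hypercube of comparable size. Since many parallel algorithms had been designed for hypercubes, it was natural to ask how well each kind of network can simulate the other.

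A simulation is described by an *embedding*, that is, a one-to-one map from the vertices of a guest graph to those of a host graph. Its *dilation* is the largest host distance between the images of two adjacent vertices, and its *expansion* is the ratio of the numbers of vertices. Counting limits the dimension of a guest hypercube to $\lfloor\log_2n!\rfloor$, and requires a host hypercube to have dimension at least $\lceil\log_2n!\rceil$. Hypercubes of these dimensions are called *optimal*.

Embeddings of hypercubes in permutation networks were constructed in [2]–[4]. Bounded dilation is easy to obtain in dimension $\sum_{i\le n}\lfloor\log_2 i\rfloor$, which falls short of the optimum by $\Theta(n)$. Miller, Pritikin, and Sudborough [4] studied the tradeoff between dimension and dilation and came closer to the optimum. To our knowledge, no embedding of bounded dilation has reached it.

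The opposite direction was studied by Bettayeb, Cong, Girou, and Sudborough [5], [6]. They proved that an embedding of the star network with bounded expansion has dilation $\Omega(\log n)$. Their embedding of dilation $O(\log n)$ has expansion $O((2e)^n)$, and the expansion remains exponential at dilation $O(\log^2n)$. In the optimal hypercube their dilation is $\lceil\log_2n!\rceil-1$. We are not aware of a later improvement.

In this paper, both problems are solved up to constant factors. The optimal hypercube embeds in the star network with dilation at most 116 for all large $n$ (Theorem 6), and the star network embeds in its optimal hypercube with dilation $\Theta(\log n)$ (Theorem 11). Thus, in both directions, the best possible size is compatible with the best possible order of dilation.

## II. Preliminaries

### A. Notation

Logarithms are binary, except for $\ln$. We write $[q]=\{0,\ldots,q-1\}$ and identify $\{0,1\}$ with the field $\mathbb F_2$. A Cartesian product of finite sets carries the Hamming distance $d_H$, and two of its points are adjacent if they differ in one coordinate. The hypercube is $Q_d=\{0,1\}^d$. The *slice* $B(m,b)\subset Q_m$ consists of the words of weight $b$. All implied constants are absolute.

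### B. Network Model

An *order* of a finite set is a word in which every element occurs exactly once. The following graphs have the orders of $\{1,\ldots,n\}$ as vertices.

- In the *transposition network* $\mathsf T_n$, an edge exchanges two letters.
- In the *star network* $\mathsf S_n$, an edge exchanges the first letter with another one.
- In the *pancake network* $\mathsf P_n$, an edge reverses a prefix.
- In the *insertion network* $\mathsf I_n$, an edge deletes one letter and reinserts it elsewhere. This operation is called a *move*.

The diameters of $\mathsf T_n$ and $\mathsf S_n$ are $n-1$ and $\lfloor3(n-1)/2\rfloor$, respectively [1]. Every exchange of two letters is a composition of at most two moves. We use the word *dilation* also for maps that are not one-to-one.

An order is identified with the permutation $\pi$ for which it reads $\pi(1)\cdots\pi(n)$. Let
$$
\mathsf H_n=\prod_{i=2}^n\{1,\ldots,i\},
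$$
whose $i$th factor is called the *digit with index $i$*. The next lemma uses the Fisher–Yates shuffle [7, Sec. 3.4.2].

**Lemma 1.** There is a bijection from $\mathsf H_n$ to the permutations whose dilation is at most 2 in $\mathsf T_n$, at most 4 in $\mathsf S_n$, and at most 12 in $\mathsf P_n$.

*Proof:* Let
$$
\phi(a_2,\ldots,a_n)=(2\ a_2)(3\ a_3)\cdots(n\ a_n),
$$
where $(i\ i)$ is the identity. This permutation sends $a_n$ to $n$, and thus determines $a_n$. By induction, $\phi$ is one-to-one, and hence a bijection.

Changing $a_i$ to $a_i'$ multiplies the permutation on the right by a conjugate of $(i\ a_i)(i\ a_i')$. This is a transposition or a 3-cycle, and therefore a product of at most two transpositions.

In $\mathsf S_n$, a transposition takes at most three steps and a 3-cycle at most four, as shown by the products $(1\ a)(1\ b)(1\ a)$, $(1\ b)(1\ c)$, and $(1\ a)(1\ b)(1\ c)(1\ a)$.

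In $\mathsf P_n$, the segment from position $i$ to position $j$ is reversed by the prefix reversals of lengths $j$, $j-i+1$, and $j$. An exchange of two letters is a composition of at most two segment reversals, so it takes at most six steps. ∎

### C. Load Balancing

Both of our embeddings are obtained from maps that are many-to-one but almost evenly loaded.

**Definition 1 (Loads).** Let $F:X\to Y$ be a map between finite sets. The *load* of $y\in Y$ is $|F^{-1}(y)|$, and the *mean load* is $\lambda=|X|/|Y|$. The map is *$\varepsilon$-uniform* if every load differs from $\lambda$ by at most $\varepsilon\lambda$. It is *balanced* if every load is $\lfloor\lambda\rfloor$ or $\lceil\lambda\rceil$.

The following lemma turns an approximate bound into an exact one. The use of Hall's condition to obtain a bounded displacement is classical, cf. [8].

**Lemma 2.** Let $Y$ be a product of $k$ finite sets, and let $F:X\to Y$ be $\varepsilon$-uniform with $\varepsilon\le1/(2k)$. Then there is a balanced map $F':X\to Y$ such that $d_H(F(x),F'(x))\le1$ for all $x$.

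*Proof:* For $T\subseteq Y$, let $N(T)$ be the set of points within distance one of $T$, and put $\tau=|T|/|Y|$.

Draw $y,y'\in Y$ independently and uniformly, and change $y$ into $y'$ one coordinate at a time. Each of the $k$ resulting points is uniformly distributed. If $y\in T$ and $y'\notin T$, then one of them lies in $N(T)\setminus T$. Hence
$$
|N(T)\setminus T|\ge\tau(1-\tau)|Y|/k. \tag{1}
$$
Applying $\varepsilon$-uniformity to $T$ and to its complement gives
$$
|F^{-1}(T)|-\lambda|T|\le\varepsilon\lambda|Y|\min\{\tau,1-\tau\}\le2\varepsilon\lambda|Y|\tau(1-\tau). \tag{2}
$$
By (1) and (2), $|F^{-1}(T)|\le\lambda|N(T)|$ for every $T$.

The max-flow min-cut theorem now lets every $x\in X$ distribute one unit of mass over $N(\{F(x)\})$ so that no $y$ receives more than $\lambda$. The total mass is $\lambda|Y|$, so every $y$ receives exactly $\lambda$. In particular, the flow problem in which every $y$ must receive between $\lfloor\lambda\rfloor$ and $\lceil\lambda\rceil$ is feasible. Its bounds are integers, so it has an integral solution, which defines $F'$. ∎

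### D. A Transform of Orders

Let a set $V$ of size $m$ be partitioned into nonempty sets $V_0$ and $V_1$. The *class* of a letter in $V_j$ is $j$. An order $\pi$ of $V$ is determined by its subwords $\pi_0$ and $\pi_1$ on the two classes, together with the binary word that lists the classes from left to right. However, a single move can change every bit of that word. We therefore index the bits by letters rather than by positions. Describing a walk by its successors is familiar from the BEST theorem on Euler tours [9].

**Definition 2 (Successor transform).** Let $\ell_j$ be the last letter of $\pi_j$. The *successor transform* of $\pi$ is $(\pi_0,\pi_1,c)$, where $c\in\{0,1\}^V$ is given by
$$
c(v)=\begin{cases}
\text{the class of the last letter of }\pi,&v=\ell_0,\\
\text{the class of the first letter of }\pi,&v=\ell_1,\\
\text{the class of the letter following }v\text{ in }\pi,&\text{otherwise.}
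\end{cases}
$$

The two exceptional values are chosen so that the range of $c$ does not depend on $\pi_0$ and $\pi_1$.

**Theorem 3.** The successor transform is a bijection from the orders of $V$ onto
$$
\{\text{orders of }V_0\}\times\{\text{orders of }V_1\}\times B(m,|V_1|).
$$
A move in $\pi$ leaves one of $\pi_0,\pi_1$ unchanged, changes the other by at most one move, and changes at most four bits of $c$.

*Proof:* Let $f$ and $b$ be the classes of the first and last letters of $\pi$. The last letter is $\ell_b$, and $\ell_{1-b}$ is followed by a letter of class $b$. The successors of the letters other than $\ell_0,\ell_1$ thus comprise all letters except two, of classes $f$ and $b$. Since $c(\ell_1)=f$ and $c(\ell_0)=b$, the weight of $c$ is $|V_1|$.

The order $\pi$ can be rebuilt from left to right. Its first letter has class $c(\ell_1)$. A letter $v\notin\{\ell_0,\ell_1\}$ is followed by a letter of class $c(v)$, and $\ell_j$ is followed, if at all, by a letter of class $1-j$. Each time, the next unused letter of the relevant subword is taken. The transform is therefore one-to-one, and it is onto because
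$$
m!=|V_0|!\,|V_1|!\binom m{|V_1|}.
$$

Now move a letter $x\in V_j$. The claims about the subwords are immediate. The successor changes only for $x$ and for its old and new predecessors. Apart from these, a bit of $c$ can change only at $\ell_{1-j}$ or at the old or new $\ell_j$. If the old and new $\ell_j$ differ, one of them is $x$. Hence at most five bits change. The weight of $c$ is fixed, so the number of changed bits is even. ∎

**Example 1.** Let $V_0=\{1,2,3\}$ and $V_1=\{4,5,6\}$. Moving the first letter of $415263$ to the end gives $152634$. The words of classes are $101010$ and $010101$, which differ in all six positions. The words $c(1)\cdots c(6)$ are $110001$ and $111000$, which differ in two.

## III. Hypercubes in Permutation Networks

### A. Change of Radix

By Lemma 1, it suffices to embed the optimal hypercube in $\mathsf H_n$. We start from the method of Dodis, Pătraşcu, and Thorup [10], which splits each input symbol in two and recombines neighboring parts. It leaves a few values of every output symbol unused. These omissions are rare, but some output words contain many of them, and Lemma 2 requires control of every word.

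We therefore take consecutive differences and discard the first symbol, a device similar to guided scrambling [11]. As the discarded symbol varies, all the other symbols vary with it and seldom meet an unused value.

**Lemma 4.** Let $q_1\le\cdots\le q_k$ and $d$ be positive integers, and put
$$
\sigma=4\sum_{i=1}^k\sqrt{q_i},\qquad\lambda=\frac{2^d}{q_1\cdots q_k}.
$$
If $8\sigma\le\lambda\le q_1/2$, then there is a map $F:Q_d\to[q_1]\times\cdots\times[q_k]$ that has dilation at most 3 and is $(\sigma+1)/\lambda$-uniform.

*Proof:* The hypothesis gives $32\sqrt{q_1}\le q_1/2$, so $q_1\ge4096$. Set $W_k=1$. For $i=k,\ldots,1$, let $s_i$ be the least integer with $2^{s_i}\ge W_i\sqrt{q_i}$, and define
$$
U_i=\lceil2^{s_i}/W_i\rceil,\qquad W_{i-1}=\lfloor q_i/U_i\rfloor. \tag{3}
$$
Then $\sqrt{q_i}\le U_i\le2\sqrt{q_i}+1$ and $1\le W_{i-1}\le\sqrt{q_i}$. Moreover,
$$
2^{s_1+\cdots+s_k}\le\prod_{i=1}^kU_iW_i\le\prod_{i=1}^kU_iW_{i-1}\le\prod_{i=1}^kq_i\le2^d .
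$$
We may thus put $s_0=d-s_1-\cdots-s_k\ge0$ and $U_0=\lceil2^{s_0}/W_0\rceil$.

Cut the input into integers $x_i\in[2^{s_i}]$ for $i=0,\ldots,k$. Write $x_i=u_iW_i+w_i$ with $u_i\in[U_i]$ and $w_i\in[W_i]$, and note that $w_k=0$. Put $y_0=u_0$ and, for $i=1,\ldots,k$,
$$
y_i=u_iW_{i-1}+w_{i-1}\in[q_i],\qquad z_i=(y_i-y_{i-1})\bmod q_i. \tag{4}
$$
The word $(y_0,\ldots,y_k)$ determines $x$. Define $F(x)=(z_1,\ldots,z_k)$. A change in $x_i$ affects only $y_i$ and $y_{i+1}$, and hence at most three coordinates of $F(x)$.

To estimate the loads, fix $z$. Each $y_0\in[U_0]$ determines $y_1,\ldots,y_k$ through $y_i=(y_{i-1}+z_i)\bmod q_i$. The load of $z$ is therefore at most $U_0$. Call $y_0$ *good* if
$$
y_0\le U_0-2\quad\text{and}\quad y_i<(U_i-1)W_{i-1}\ \text{ for }i=1,\ldots,k. \tag{5}
$$
For a good $y_0$, the quotients and remainders recovered from (4) satisfy $u_i\le U_i-2$. Consequently,
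$$
u_iW_i+w_i<(U_i-1)W_i<2^{s_i}
$$
for all $i$, so every good $y_0$ yields a preimage of $z$.

By (3), condition (5) excludes fewer than $U_i+W_{i-1}\le4\sqrt{q_i}$ values of $y_i$. The map $y_0\mapsto y_1$ is at most $\lceil U_0/q_1\rceil$-to-one. The later maps $y_{i-1}\mapsto y_i$ are one-to-one, because $q_{i-1}\le q_i$. Hence every load is at least
$$
U_0-1-\lceil U_0/q_1\rceil\sigma. \tag{6}
$$
Since $\sigma\le q_1/16$ and $1+\sigma\le\lambda/4$, the mean load satisfies $\lambda\ge\frac{15}{16}U_0-\frac14\lambda$. It follows that $U_0\le\frac43\lambda\le q_1$. By (6), all loads then lie in $[U_0-1-\sigma,U_0]$, and so does their mean. ∎

### B. Embedding the Optimal Hypercube

We now group the digits of $\mathsf H_n$ into large symbols, keeping six digits in reserve to separate points with the same image.

**Theorem 5.** For all sufficiently large $n$, the hypercube $Q_d$ with $d=\lfloor\log n!\rfloor$ embeds in $\mathsf H_n$ with dilation at most 29.

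*Proof:* Reserve the digits with indices $\lfloor n/20\rfloor+1,\ldots,\lfloor n/20\rfloor+6$. The number $q_0$ of their joint values satisfies
$$
(n/20)^6\le q_0\le(n/10)^6.
$$

Let $k=\lceil(n-7)/7\rceil$. The $6k$ largest indices exceed $n/7$, so none of them is reserved. Divide these digits into $k$ groups of six. At most $k$ unreserved digits remain, and we add each of them to a different group. Every group has at most seven digits. After renumbering, the numbers $q_i$ of values of the groups satisfy
$$
(n/7)^6\le q_1\le\cdots\le q_k\le n^7,\qquad q_0q_1\cdots q_k=n!.
$$

In the notation of Lemma 4,
$$
q_0/2<\lambda\le q_0\le q_1/2,\qquad\sigma+1\le n^{9/2}.
$$
The lemma therefore applies for large $n$. It gives an $O(n^{-3/2})$-uniform map from $Q_d$ to the product of the $n-7$ unreserved digits, under which a bit flip changes at most $3\cdot7=21$ digits.

Apply Lemma 2 with the individual digits as factors. The resulting map has dilation at most 23, and all its loads are at most $\lceil\lambda\rceil\le q_0$. Give the points of each fiber distinct values of the six reserved digits. This produces a one-to-one map of dilation at most 29. ∎

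Combining Theorem 5 with Lemma 1 proves our first main result. The finitely many small values of $n$ affect only the constant.

**Theorem 6.** The hypercube of dimension $\lfloor\log n!\rfloor$ embeds in each of $\mathsf T_n$, $\mathsf S_n$, and $\mathsf P_n$ with dilation bounded by an absolute constant. For all sufficiently large $n$, the dilations are at most 58, 116, and 348, respectively.

### C. Numerical Examples

**Example 2.** Rounding every digit down to a power of two embeds a hypercube of dimension $\sum_{i=2}^n\lfloor\log i\rfloor$ in $\mathsf H_n$. For $n=16$ this dimension is 38, while the optimal dimension is 44. When $n$ is a power of two, the loss is $(2-\log e)n+O(\log n)\approx0.557n$ dimensions.

**Example 3.** The construction (3)–(4) can be followed with parameters that are too small for the hypothesis of Lemma 4. For $q_1=100$, $q_2=120$, and $d=19$, it gives
$$
(s_0,s_1,s_2)=(8,7,4),\quad(U_0,U_1,U_2)=(52,19,16),\quad(W_0,W_1,W_2)=(5,7,1).
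$$
Condition (5) excludes one value of $y_0$, ten values of $y_1$, and fifteen values of $y_2$. All 12000 loads thus lie between 26 and 52, and their mean is about 43.7.

## IV. Permutation Networks in Hypercubes

### A. The Lower Bound

We first recall why bounded dilation is impossible in this direction. The order of the following bound is due to [5].

**Theorem 7.** Let $n\ge2$ and $d=\lceil\log n!\rceil$. Every embedding in $Q_d$ has dilation at least $d/(n-1)$ if the guest is $\mathsf T_n$ or $\mathsf I_n$, and at least $d/\lfloor3(n-1)/2\rfloor$ if the guest is $\mathsf S_n$.

*Proof:* The image contains more than half of $Q_d$, and therefore two antipodal points. Their preimages are joined by a path no longer than the diameter of the guest. The diameter of $\mathsf I_n$ is at most $n-1$, by insertion sort. ∎

### B. Two Auxiliary Codes

Applied recursively, Theorem 3 represents a permutation by a binary tree of slices. A move changes $O(1)$ bits in each slice along one branch, and hence $O(\log n)$ bits in total. It remains to remove the redundancy of this representation at an additive cost of $O(1)$ per level. Two codes are used for this purpose.

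The first is a sparse linear map that spreads a dense set almost uniformly. Bounds on all the loads of an unrestricted linear hash function were obtained in [12]. Here we also need bounded dilation.

**Lemma 8.** Let $m$ be sufficiently large, and let $A\subseteq Q_m$ satisfy $|A|\ge2^m/(m+1)$. Then there are an integer $s$ with $2m^8\le2^s\le m^9$ and a linear map $G:Q_m\to Q_{m-s}$ of dilation at most $3^{25}$ whose restriction to $A$ is $m^{-2}$-uniform.

*Proof:* See the Appendix. ∎

The second code stores a short word so that an arbitrary change of that word flips only two bits. It is the coset coding technique known from write-once memories [13].

**Lemma 9.** For $t\ge1$ and $p=2^t-1$, there is a bijection $\Gamma:Q_{p-t}\times Q_t\to Q_p$ such that
$$
d_H\big(\Gamma(u,\kappa),\Gamma(u',\kappa')\big)\le3d_H(u,u')+2
$$
for all $u,u',\kappa,\kappa'$.

*Proof:* See the Appendix. ∎

### C. Embedding in the Optimal Hypercube

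The recursion is carried out with balanced maps rather than embeddings. For $m\ge4$, put
$$
L(m)=\left\lfloor\log\frac{m!}{m^2}\right\rfloor,\qquad\lambda_m=\frac{m!}{2^{L(m)}}\in[m^2,2m^2). \tag{7}
$$
A balanced map from $\mathsf I_m$ to $Q_{L(m)}$ is $m^{-2}$-uniform. This precision is restored at every level, so errors do not accumulate.

**Theorem 10.** For every $m\ge4$, there is a balanced map $F_m:\mathsf I_m\to Q_{L(m)}$ of dilation $O(\log m)$.

*Proof:* Fix a sufficiently large constant $m_*\ge8$, and choose any balanced maps for $4\le m<m_*$. Let $\Delta_m$ denote the dilation of $F_m$. For $m\ge m_*$, put $a=\lfloor m/2\rfloor$ and $b=\lceil m/2\rceil$. We construct $F_m$ from $F_a$ and $F_b$ in three steps.

First, partition the letters into classes of sizes $a$ and $b$, and let $(\pi_0,\pi_1,c)$ be the successor transform of $\pi$. The slice $B(m,b)$ has density at least $1/(m+1)$ in $Q_m$. Let $G$ and $s$ be given by Lemma 8 for this slice, and define
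$$
E(\pi)=\big(F_a(\pi_0),F_b(\pi_1),G(c)\big)\in Q_{L'},\qquad L'=L(a)+L(b)+m-s.
$$
By Theorem 3, each load of $E$ is a product of three loads, one from each component. Since $a,b\ge m/3$, the first two components are $9m^{-2}$-uniform, and the third is $m^{-2}$-uniform. Hence $E$ is $20m^{-2}$-uniform for large $m$. Its mean load is
$$
\lambda'=\frac{m!}{2^{L'}}=\lambda_a\lambda_b\binom mb2^{s-m},
$$
and Lemma 8 and (7) give $2m^2\le\lambda'\le m^{13}$. The integer
$$
t=L(m)-L'=\log(\lambda'/\lambda_m)
$$
therefore satisfies $1\le t\le11\log m$.

Second, divide every fiber of $E$ into $2^t$ parts whose sizes differ by at most one. Let $\kappa(\pi)\in Q_t$ identify the part that contains $\pi$. Each part has size within $20m^{-2}\lambda_m+1$ of $\lambda_m$. Since $\lambda_m\ge m^2$, the map $(E,\kappa)$ is $21m^{-2}$-uniform.

The word $\kappa(\pi)$ may change completely under a move, so we store it with Lemma 9. Cut it into pieces of at most $\lfloor\frac13\log m\rfloor$ bits. For large $m$, 34 pieces suffice, and each piece requires fewer than $m^{1/3}$ auxiliary bits. Take these from disjoint sets of coordinates of $G(c)$, and apply Lemma 9 to every piece. This is a bijective re-encoding of $(G(c),\kappa)$, and it leaves the words $F_a(\pi_0)$ and $F_b(\pi_1)$ untouched. We obtain a $21m^{-2}$-uniform map
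$$
\widetilde F:\mathsf I_m\to Q_{L(m)}.
$$

Consider one move. By Theorem 3, only one of $F_a(\pi_0)$ and $F_b(\pi_1)$ can change, in at most $\max\{\Delta_a,\Delta_b\}$ bits. The word $G(c)$ changes in at most $4\cdot3^{25}$ bits. By Lemma 9, the dilation of $\widetilde F$ is thus at most
$$
\max\{\Delta_a,\Delta_b\}+12\cdot3^{25}+68.
$$

Third, $L(m)\le m\log m$, so $21m^{-2}\le1/(2L(m))$ for large $m$. Lemma 2 turns $\widetilde F$ into a balanced map $F_m$ and increases the dilation by at most two. Therefore,
$$
\Delta_m\le\max\{\Delta_a,\Delta_b\}+12\cdot3^{25}+70. \tag{8}
$$
The recursion has depth at most $\lceil\log m\rceil$, which completes the proof. ∎

Only the position within a fiber is still missing from the representation. It is written once, at the top of the recursion.

**Theorem 11.** The least dilation of an embedding of $\mathsf S_n$, $\mathsf T_n$, or $\mathsf I_n$ in the hypercube of dimension $\lceil\log n!\rceil$ is $\Theta(\log n)$.

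*Proof:* The lower bound follows from Theorem 7. For the upper bound, let $n\ge4$ and $j=\lceil\log n!\rceil-L(n)$. By (7),
$$
\lambda_n\le2^j<2\lambda_n<4n^2.
$$
Since $2^j$ is an integer, every fiber of $F_n$ has at most $2^j$ elements. Append to $F_n(\pi)$ a $j$-bit word that distinguishes $\pi$ within its fiber. The result is a one-to-one map into $Q_{\lceil\log n!\rceil}$.

An edge of any of the three networks is a composition of at most two moves. The dilation is therefore at most $2\Delta_n+2\log n+2$, which is $O(\log n)$ by Theorem 10. ∎

**Remark 1.** Multiplying the dimension of the host by a constant does not improve the order of the dilation. Suppose that $d\le Kn\log n$, and choose $0<\delta<1/2$ with $Kh(\delta)<1/2$, where $h$ is the binary entropy function. A ball of radius $\delta d$ contains at most $2^{h(\delta)d}$ points, which is less than $n!$ for large $n$. The image of an embedding then has diameter greater than $\delta d\ge\delta\log n!$, while the guest has diameter $O(n)$.

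Table I summarizes the results.

**Table I.** Dilation of embeddings when the hypercube is optimal. The numerical bounds hold for large $n$.

| Guest | Host | Dilation | Source |
|---|---|---|---|
| $Q_{\lfloor\log n!\rfloor}$ | $\mathsf T_n$, $\mathsf S_n$, $\mathsf P_n$ | at most 58, 116, 348 | Theorem 6 |
| $\mathsf S_n$ | $Q_{\lceil\log n!\rceil}$ | $\Omega(\log n)$ and $O(n\log n)$ | [5], [6] |
| $\mathsf S_n$, $\mathsf T_n$, $\mathsf I_n$ | $Q_{\lceil\log n!\rceil}$ | $\Theta(\log n)$ | Theorem 11 |

## V. Conclusions

The optimal hypercube embeds in the star network with bounded dilation (Theorem 6), and the star network embeds in its optimal hypercube with logarithmic dilation (Theorem 11). Both orders are best possible. The second result also gives a binary labeling of all permutations, of minimum length, in which $t$ exchanges or insertions cause $O(t\log n)$ bit errors.

The constants were not optimized, and the constant in (8) is very large. At dilation one in $\mathsf T_n$, hypercubes of dimension $\frac n2\log n$ exist when $n$ is a power of two [14], and they are the largest among Bruhat intervals [15]. The least constant for the optimal hypercube remains unknown.

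Our proofs establish existence only, since Lemma 2 solves a flow problem of exponential size. They give no bound on congestion. The embedding of the pancake network in its optimal hypercube is also left open, because a prefix reversal can affect every branch of the recursion.

## Appendix: Properties of the Auxiliary Codes

Both codes use the following decomposition. For a vector $\kappa\in\mathbb F_2^r$ of weight at least two, let $\kappa''$ be the unit vector at its first nonzero coordinate, and let $\kappa'=\kappa+\kappa''$. The vectors $\kappa'$ and $\kappa''$ are distinct and nonzero, and both have smaller weight than $\kappa$.

### A. Coset Coding

*Proof of Lemma 9:* Index the coordinates of $Q_p$ by the nonzero vectors $\kappa\in\mathbb F_2^t$. Let $e_\kappa$ be the corresponding unit vectors, and put $e_0=0$. The Hamming code is the kernel of the linear map that sends $e_\kappa$ to $\kappa$. It has dimension $p-t$, and the vectors $e_\kappa$ represent its cosets.

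The code contains the $p-t$ words $e_\kappa+e_{\kappa'}+e_{\kappa''}$, where $\kappa$ has weight at least two. They are linearly independent, as is seen by considering a $\kappa$ of largest weight in a relation. Let $M$ be the matrix with these columns, and define
$$
\Gamma(u,\kappa)=Mu+e_\kappa .
$$
This map is a bijection. A flip in $u$ changes three bits, and a change of $\kappa$ changes at most two. ∎

### B. A Sparse Quotient

The *type* of coordinate $i$ with respect to vectors $v_1,\ldots,v_r\in\mathbb F_2^L$ is $(v_{1,i},\ldots,v_{r,i})\in\mathbb F_2^r$.

**Lemma 12.** Suppose that every type occurs at least $2^r$ times. Then $v_1,\ldots,v_r$ are linearly independent, and their span is the kernel of a linear surjection $P:Q_L\to Q_{L-r}$ of dilation at most 3.

*Proof:* The vectors are independent because all unit types occur. We specify the outputs of $P$ at an input $y$.

For each type, list its coordinates and output the sum of each consecutive pair. This gives $L-2^r$ outputs. Next, output one coordinate of type zero. Finally, for each type $\kappa$ of weight at least two, output the sum of three coordinates of types $\kappa$, $\kappa'$, and $\kappa''$.

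There are $2^r-r$ outputs of the last two kinds, and each uses any given type at most once. They can therefore be chosen to use disjoint sets of coordinates. In total there are $L-r$ outputs, and every coordinate occurs in at most three of them.

The outputs of the first kind vanish exactly when $y_i$ is a function $\eta$ of the type of $i$. The others then vanish exactly when $\eta(0)=0$ and $\eta(\kappa)=\eta(\kappa')+\eta(\kappa'')$ for all $\kappa$ of weight at least two. By induction on the weight, this means that $\eta$ is linear. The kernel is thus the span of $v_1,\ldots,v_r$, and $P$ is onto by a dimension count. ∎

### C. Uniform Hashing

We use an exponential potential that is squared, on average, when a random vector is added to the kernel. This technique comes from list decoding [16] and has also been applied to linear hashing [17].

*Proof of Lemma 8:* For a real function $g$ of mean zero on a hypercube, and for $\theta>0$, define
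$$
\Psi(g,\theta)=\ln\mathbb E\,e^{\theta g}+\ln\mathbb E\,e^{-\theta g},
$$
where the expectations are over a uniform point. Both terms are nonnegative by Jensen's inequality.

Let $v$ be a uniformly random vector, and put $g_v(z)=\frac12(g(z)+g(z+v))$. The points $z$ and $z+v$ are independent, so
$$
\mathbb E_v\mathbb E_z\,e^{\pm2\theta g_v(z)}=\big(\mathbb E\,e^{\pm\theta g}\big)^2.
$$
By concavity of the logarithm,
$$
\mathbb E_v\Psi(g_v,2\theta)\le2\Psi(g,\theta). \tag{9}
$$

Put $r=\lfloor\frac13\log m\rfloor$, and suppose that $g$ is defined on $Q_L$ with $m/2\le L\le m$. Draw $v_1,\ldots,v_r$ independently and uniformly, and let $\bar g$ be the result of the $r$ successive averaging operations. By (9) and Markov's inequality, with probability at least $1/2$,
$$
\Psi(\bar g,2^r\theta)\le2^{r+1}\Psi(g,\theta). \tag{10}
$$

The types of the coordinates are independent and uniform. Each of the $2^r\le m^{1/3}$ types has expected multiplicity at least $m^{2/3}/2$. By Chernoff's bound and a union bound, the hypothesis of Lemma 12 holds with probability tending to one. For large $m$, we can therefore choose vectors that satisfy both this hypothesis and (10).

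For such a choice, $\bar g$ is the average of $g$ over the fibers of the map $P$ in Lemma 12. Regarded as a function on $Q_{L-r}$, it has the same distribution, and hence the same potential.

Now let $\alpha=|A|/2^m$, and start from $f=\mathbf 1_A/\alpha-1$. Hoeffding's lemma gives
$$
\Psi(f,\theta)\le\frac{\theta^2}{4\alpha^2}\le\frac{\theta^2(m+1)^2}{4}.
$$
Take $\theta=m^{-5}$, and apply the preceding construction 25 times, multiplying the parameter of the potential by $2^r$ each time. Put $s=25r$. For large $m$, all dimensions remain at least $m/2$, and $2m^8\le2^s\le m^9$.

The composition $G:Q_m\to Q_{m-s}$ of the 25 maps has dilation at most $3^{25}$. The final function is
$$
g(z)=\frac{|A\cap G^{-1}(z)|}{\alpha2^s}-1,
$$
and (10) shows that
$$
\Psi(g,2^s\theta)\le2^{s+23}\theta^2(m+1)^2.
$$
Every point of $Q_{m-s}$ has probability at least $2^{-m}$. Since both terms of $\Psi$ are nonnegative,
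$$
2^s\theta|g(z)|\le m\ln2+\Psi(g,2^s\theta)
$$
for every $z$. It follows that
$$
|g(z)|\le m^62^{-s}+2^{23}(m+1)^2m^{-5}\le m^{-2}
$$
for large $m$. The mean load of $G$ on $A$ is $\alpha2^s$, so this is the required uniformity. ∎
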